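# Sum rules for the Higgs phenomenology of GUT-inspired gauge-Higgs unification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact sum rule for the one-loop Higgs self-coupling of the six-dimensional $SO(11)$ gauge-Higgs unified model and bound the contribution of each Kaluza-Klein tower analytically. The 9% reduction of the coupling that survives at small Wilson-line phase $\theta_H$ is a loop correction already present in the Standard Model. We separate it and include the $t\bar thh$ and Higgs-gluon contact interactions. For $\theta_H\le0.2$, warp factors up to 60 and TeV-scale partners, the di-Higgs rate then changes by at most about 3%, where parameter scans suggested up to 20%. One tower of neutral fermions adds a further term, which we bound in closed form. It is below 1.4% if the tower's Yukawa mass is at most $m_t$ and its vector-like masses exceed 1 TeV. We also obtain a relation among single-Higgs couplings and upper limits on the masses of the first bottom and tau excitations.

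## I. Introduction

The shape of the Higgs potential is among the least tested parts of the Standard Model (SM), and Higgs pair production is the main way to measure it. Whether this measurement can test a given theory depends on how large a deviation the theory allows once it reproduces the known masses. Gauge-Higgs unification [1] is a natural place to ask this question, because the Higgs field is a Wilson-line phase $\theta_H$ with a finite, calculable potential.

The answers so far are mostly numerical. Englert, Miller and Smaranda [2] scanned the six-dimensional $SO(11)$ Grand Unified Theory (GUT) of Hosotani and Yamatsu [3,4]. They found $\sigma(hh)/\sigma(hh)_{\rm SM}\in[0.961,1.172]$ and concluded that a 100 TeV collider might constrain the model. In a related five-dimensional model, Funatsu et al. [5] found a trilinear coupling 7.7% below the tree-level SM value at $\theta_H=0.1$, almost independently of the other parameters. Their analytic approximation, a factor $\cos\theta_H$, accounts for 0.5%. In flat space, Adachi and Maru [6] reported a 70% deviation. Kakizaki and Suzuki [7], who included the top loop in the SM reference value, found that the deviation almost vanishes at large compactification scale. We know of no earlier bounds that cover a whole parameter region.

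Here we derive such bounds for the model of Ref. [2]. The new ingredient is a set of inequalities for the Kaluza-Klein (KK) towers, which trade the bulk and brane parameters for physical masses. We combine them with known tools: the SM top-loop correction [8], the low-energy theorem for KK determinants [9], the role of bottom partners in that theorem [10], and the $t\bar thh$ vertex familiar from composite Higgs models [11].

Section II introduces the model and states the sum rule and the bounds. Section III applies them to Higgs pair production and to the exotic states, and Sec. IV concludes. The inequalities are proved in the Appendix.

## II. $SO(11)$ gauge-Higgs unified GUT

#### Geometry and matter content

The model [3,4] has the metric

$$ds^2=z^{-2}\left(\eta_{\mu\nu}dx^\mu dx^\nu+dx_6^2+dz^2/k^2\right),\qquad 1\le z\le z_L. \tag{1}$$

We write $L=(z_L-1)/k$ and $m_{\rm KK}=\pi/L$. The bulk contains the gauge field, spinors $\Psi_{\mathbf{32}}$ with mass parameter $c_0$, a dark spinor with parameter $c_0'$, and vectors $\Psi_{\mathbf{11}},\Psi'_{\mathbf{11}}$ with parameters $c_1,c_2$. The UV brane at $z=1$ carries the couplings $\mu_1,\tilde\mu_2,\mu_{\mathbf{11}},\mu'_{\mathbf{11}}$ and the seesaw masses $M,m_B$.

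As in Refs. [2,3], we keep the third generation and the modes that are constant along the GUT-sized direction $x_6$, and we work in Landau gauge. We abbreviate

$$x=\sin^2(\theta_H/2),\qquad y=\sin^2\theta_H=4x(1-x). \tag{2}$$

#### Effective Higgs potential

Let $p$ be the Euclidean momentum and $s=p^2$. The masses of tower $i$ solve $W_i(p)+X_i(\theta_H)=0$ at $s=-m^2$, and the potential is

$$V_{\rm eff}=\sum_i\frac{n_i}{16\pi^2}\,{\rm Re}\int_0^\infty dp\,p^3\ln\left(1+\frac{X_i}{W_i}\right). \tag{3}$$

Table I lists the towers.

| tower | $n_i$ | $X_i$ | $W_i$ | $c$ |
|---|---|---|---|---|
| $W$ | $6$ | $y/2$ | $P$ | $1$ |
| $Z$ | $3$ | $y/(2\cos^2\theta_W)$ | $P$ | $1$ |
| $t$ | $-12$ | $x$ | $P$ | $c_0$ |
| $b$ | $-12$ | $x$ | $P+\mu_1^2\hat S_R\hat C_RG_b$ | $c_0$ |
| $\tau$ | $-4$ | $x$ | $P+\tilde\mu_2^2\hat S_L\hat C_LG_\tau$ | $c_0$ |
| $\nu$ | $-4$ | $x$ | $P+im_B^2\hat S_R\hat C_R/[2k(M+ip)]$ | $c_0$ |
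| $D$ (dark) | $-32$ | $1-x$ | $P$ | $c_0'$ |
| $N$ (neutral) | $-8$ | $(1-\mu^2)y$ | $(\mu\hat C_L-i\hat S_R)(\mu\hat C_R+i\hat S_L)$ | $c_2$ |

*Table I. The basis functions $\hat S_{L,R},\hat C_{L,R}$ are defined in the Appendix and evaluated at the value of $c$ in the last column. We set $P=\hat S_L\hat S_R$ and $\mu=\mu'_{\mathbf{11}}$. The function $G_b=\hat S_L\hat C_R/(\mu_{\mathbf{11}}^2\hat C_R^2+\hat S_L^2)$ is evaluated at $c_1$, and $G_\tau=\hat S_R\hat C_L/(\mu^2\hat C_L^2+\hat S_R^2)$ at $c_2$. The last row is the second neutrino sector, whose equation is not printed in Ref. [2] and is derived in the Appendix.*

We define the form factors and their moments

$$F_i=\frac{X_i}{W_i+X_i},\qquad I_j^i={\rm Re}\int_0^\infty dp\,p^3F_i^{\,j}. \tag{4}$$

The Higgs field enters through $\theta_H\to\theta_H+h/f_H$. The Fermi scale seen by UV-localised fermions is $v=f_H\sin\theta_H$. At the minimum, the Higgs mass and the trilinear coupling in units of its tree-level SM value are

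$$m_H^2=\frac{V_{\rm eff}''}{f_H^2},\qquad \kappa_\lambda=\frac{\sin\theta_H\,V_{\rm eff}'''}{3V_{\rm eff}''}. \tag{5}$$

Write $V_{\rm eff}=U(x)$. At the minimum $U'=0$, so $V''_{\rm eff}=yU''/4$ and $V'''_{\rm eff}=\sin\theta_H\,(yU'''+6\cos\theta_H\,U'')/8$. Hence

$$\kappa_\lambda=\cos\theta_H+\frac{y^3U'''}{24\,m_H^2v^2}. \tag{6}$$

The $j$-th derivative of a term in Eq. (3) with respect to $X_i$ is $(-1)^{j-1}(j-1)!\,n_iI^i_j/(16\pi^2X_i^j)$. With $dy/dx=4\cos\theta_H$ and $d^2y/dx^2=-8$, this gives the exact sum rule

$$\kappa_\lambda=\cos\theta_H+\frac{1}{3\pi^2m_H^2v^2}\Big[(1-x)^3\!\!\sum_{i=t,b,\tau,\nu}\!\!n_iI_3^i-x^3n_DI_3^D+\!\!\sum_{i=W,Z,N}\!\!n_i\big(\cos^3\theta_H\,I_3^i+\tfrac34\,y\cos\theta_H\,I_2^i\big)\Big]. \tag{7}$$

The first moments $I_1^i$, which grow like $m_{\rm KK}^2$ and must cancel finely in a viable vacuum, do not appear. We can therefore bound $\kappa_\lambda$ without locating the vacuum.

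A single particle has $F=m^2/(s+m^2)$ and $I_3=m^4/4$. The top quark and the gauge bosons alone thus give, for $\theta_H\to0$,

$$\kappa_\lambda^{\rm SM}=1-\Delta_t+\Delta_G,\qquad \Delta_t=\frac{m_t^4}{\pi^2m_H^2v^2},\qquad \Delta_G=\frac{2m_W^4+m_Z^4}{4\pi^2m_H^2v^2}. \tag{8}$$

This is the SM coupling at zero momentum including the same loops (see Ref. [8] for the top term). The departure from the SM is described by

$$\kappa_\lambda=\kappa_\lambda^{\rm SM}-2x+\delta,\qquad \delta=\delta_t+\delta_G+\delta_b+\delta_\tau+\delta_\nu+\delta_D+\delta_N. \tag{9}$$

Each $\delta_i$ is the corresponding term of Eq. (7) minus its counterpart, if any, in Eq. (8). The label $G$ stands for $W$ and $Z$ together.

### A. Consistent parameter regions

The bounds of Sec. II B hold at any minimum with $0<\theta_H\le0.3$ and $0<m_b,m_\tau\le m_t/\sqrt2$.

For numerical values we take $v=246.22$ GeV, $\sin^2\theta_W=0.2312$ and the masses of Ref. [2]: $m_H=125.18$, $m_t=172.44$, $m_W=80.379$, $m_b=4.18$ and $m_\tau=1.776$, all in GeV. Then $\Delta_t=0.0943$, $\Delta_G=0.0041$ and $\kappa_\lambda^{\rm SM}=0.910$. We quote numbers for the region

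$$\theta_H\le0.2,\qquad z_L\le60,\qquad m_{b^{(1)}}\ge1.2\ {\rm TeV},\qquad m_{\tau^{(1)}}\ge1\ {\rm TeV}. \tag{10}$$

The first condition is the range of viable phases found in Ref. [2], and the second is the upper end of the restricted scan range used there. The mass cuts are in line with LHC limits on vector-like fermions [12].

The $W$ mass limits the KK scale through

$$\frac{y}{L^2}\le\frac{2(z_L^2+z_L+1)}{3z_L}\,m_W^2, \tag{11}$$

which is below $(513\ {\rm GeV})^2$ for $z_L\le60$. For $z_L=35$ it gives $m_{\rm KK}\sin\theta_H\le1.24$ TeV, close to the value 1.23 TeV of Ref. [3].

### B. Mass spectra

The Yukawa couplings in SM units are $\kappa_f=v\,\partial\ln m_f/\partial h$. For the top quark and for $f=b,\tau$ we find

$$\kappa_t=\frac{1-x}{1-\eta},\qquad 0\le\eta\le0.35\,x, \tag{12a}$$

$$\kappa_f\ge(1-x)(1-\zeta_f),\qquad 0\le\zeta_f\le\epsilon_f\equiv\frac{m_t^2}{(1-x)(m_{f^{(1)}}^2-m_f^2)}. \tag{12b}$$

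Here $\zeta_f$ is the spectral weight of the excited states. The first relation in Eq. (12b) is an equality up to relative terms of order $x\,m_f^2/m_t^2$.

With $\gamma(X)=2.1\,X\ln(1+1/X)$, the terms of Eq. (9) obey

$$0\le\delta_t\le\Delta_t\,[3x+\gamma(x)], \tag{13a}$$

$$-\Delta_G\,[6x+\gamma(X_Z)]\le\delta_G\le3y\,\Delta_G\ln(m_{\rm KK}/m_W), \tag{13b}$$

$$-\frac{|n_f|}{12}\,\Delta_t\left[(m_f/m_t)^{4/3}+(3\epsilon_f)^{1/3}\right]^3\le\delta_f\le0\qquad(f=b,\tau), \tag{13c}$$

$$0\le\delta_D\le\frac{8x^3}{3\pi^2m_H^2v^2}\,\min\left(m_D^4,\ 0.313/L^4\right), \tag{13d}$$

where $m_D$ is the lightest dark fermion mass. No bulk mass parameter or brane coupling appears in these bounds. The seesaw tower gives $|\delta_\nu|<10^{-15}$ for a sub-eV neutrino and the value $|M|=10^7$ GeV of Ref. [2], and we drop it.

The spectrum of the neutral tower was not examined in Ref. [2], so we keep its parameters explicit. Let $\ell_\pm=k^{-1}\int_1^{z_L}dz\,z^{\pm2c}$. At $c=c_2$ we define a Yukawa mass $m_Y$ and two vector-like masses $M_\pm$ by

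$$m_Y^2=\frac{|1-\mu^2|\tan^2\theta_H}{\ell_+\ell_-},\qquad M_\pm=\frac{\mu}{\ell_\pm}.$$

For the full range $|c_2|\le3$ of Ref. [2],

$$|\delta_N|\le\frac{m_Y^4}{\pi^2m_H^2v^2}\left[\frac{8\,m_Y^2}{3(M_++M_-)^2}+y\ln\left(1+\frac{0.8\,m_{\rm KK}^2}{\max M_\pm^2}\right)\right]. \tag{14}$$

In the region (10), this gives $|\delta_N|\le0.017$ whenever $m_Y\le m_t$ and $M_\pm\ge1$ TeV.

As a second example, the reference point of Ref. [3], quoted in Ref. [13], has $k=89130$ GeV, $z_L=35$, $c_2=-0.7$ and $\mu=0.108$. The $W$ mass then requires $\theta_H\simeq0.15$. Here $m_Y\simeq211$ GeV and $M_+\simeq5.1$ TeV, so $|\delta_N|\le0.007$.

## III. Low energy phenomenology implications

### Di-Higgs physics

Inserting Eqs. (10) and (11) into Eq. (13) gives the following ranges.

| $\delta_t$ | $\delta_G$ | $\delta_b$ | $\delta_\tau$ | $\delta_D$ |
|---|---|---|---|---|
| $[0,\,0.012]$ | $[-0.0011,\,0.0023]$ | $[-0.0063,\,0]$ | $[-0.0029,\,0]$ | $[0,\,0.40x]$ |

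Keeping the $x$ dependence of the upper limits, we obtain

$$-0.0103\le\delta-\delta_N\le x\,[0.81+0.23\ln(1/x)]. \tag{15}$$

Since $x\le0.00997$, every vacuum in the region (10) satisfies

$$0.879\le\kappa_\lambda-\delta_N\le0.911. \tag{16}$$

The coupling is thus 9% to 12% below its tree-level value, apart from $\delta_N$, and nine percentage points of this are SM loops.

Equation (13a) holds for any warp profile, so it also applies to the top tower of Ref. [5]. It identifies the source of the nearly constant offset found there. As a check, a term $h^4\ln h^2$ in the potential shifts the quartic coupling four times as much as the trilinear one, in relative terms. The shifts reported in Ref. [5] are 30% and 7.7%.

For the cross section we use the Lagrangian of Ref. [14],

$$\mathcal L\supset-\kappa_\lambda\frac{m_H^2}{2v}h^3-m_t\Big(\kappa_t\frac hv+c_{tt}\frac{h^2}{v^2}\Big)\bar tt+\frac{\alpha_s}{12\pi}\Big(c_g\frac hv-c_{2g}\frac{h^2}{2v^2}\Big)G^a_{\mu\nu}G^{a\mu\nu}. \tag{17}$$

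The results of Ref. [2] use only $\kappa_\lambda$ and $\kappa_t$. The other three couplings are of the same order in $x$ and must be kept at the precision needed here.

The gluon couplings follow from the product of the heavy coloured masses [9,10]. In each coloured tower $\prod_nm_n^2\propto X_i$, because $W_i(0)=0$ and $X_i/W_i\to0$ at large $p$. The dark multiplet contains two colour triplets, so

$$\prod_{\rm heavy}m_n\propto\frac{x(1-x)}{m_t\,m_b},\qquad c_g=v\,\partial_h\ln\prod_{\rm heavy}m_n,\qquad c_{2g}=-v^2\partial_h^2\ln\prod_{\rm heavy}m_n. \tag{18}$$

We now work to first order in $x$, $\eta$ and $\zeta_b$, that is, at dimension six. At this order all three scale as $(1+h/v)^2$. Integrating Eq. (12) then gives $m_t\propto\sqrt x\,(1+\eta/2)$ and $m_b\propto\sqrt x\,(1-\zeta_b/2)$. Expanding in $h$, we find

$$\kappa_t=1-x+\eta,\qquad c_{tt}=\tfrac12(3\eta-x),\qquad c_g=-c_{2g}=\zeta_b-\eta-2x. \tag{19}$$

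Reference [14] expresses the leading-order ratio $R=\sigma(hh)/\sigma(hh)_{\rm SM}$ as a polynomial in these couplings. Up to terms quadratic in the contact couplings, it reads

$$R=A_1\kappa_t^4+A_3\kappa_t^2\kappa_\lambda^2+A_7\kappa_t^3\kappa_\lambda+(A_6c_{tt}+A_{11}\kappa_\lambda c_g+A_{12}c_{2g})\kappa_t^2+(A_8c_{tt}+A_{13}\kappa_\lambda c_g+A_{14}c_{2g})\kappa_t\kappa_\lambda .$$

| energy | $A_1$ | $A_3$ | $A_6$ | $A_7$ | $A_8$ | $A_{11}$ | $A_{12}$ | $A_{13}$ | $A_{14}$ |
|---|---|---|---|---|---|---|---|---|---|
| 13 TeV | 2.09 | 0.28 | −8.51 | −1.37 | 2.83 | −0.68 | 1.86 | 0.32 | −0.84 |
| 100 TeV | 1.90 | 0.21 | −8.23 | −1.11 | 2.43 | −0.50 | 1.30 | 0.23 | −0.66 |

The shift $\kappa_\lambda^{\rm SM}-1$ belongs to the electroweak corrections of both theories and cancels in their ratio at this order. The relevant change in $\kappa_\lambda$ is therefore $\delta-2x$, and

$$R_{13}=1+2.41\,x-2.33\,\eta-1.38\,\zeta_b-0.81\,\delta,$$

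$$R_{100}=1+1.41\,x-3.10\,\eta-0.91\,\zeta_b-0.69\,\delta. \tag{20}$$

In the region (10) we have $\zeta_b\le0.0209$. Using Eqs. (12a) and (15) as well, we arrive at our main result:

$$\boxed{\;0.970\le R_{13}+0.81\,\delta_N\le1.033,\qquad 0.971\le R_{100}+0.69\,\delta_N\le1.022\;} \tag{21}$$

Equations (12)–(16) are strict inequalities for the spectrum of Table I and its one-loop potential. Equation (21) relies in addition on the leading-order effective theory. It omits terms of second order in $x$ and $\zeta_b$, momentum-dependent corrections suppressed by the heavy masses, and further loop corrections to the small couplings (19).

To compare with Ref. [2], keep only $\kappa_\lambda$ and $\kappa_t$ and normalise to the tree-level SM. The SM value $\kappa_\lambda=0.910$ then gives $R_{13}=1.075$ by itself, close to the centre of the interval $[0.961,1.172]$ found in the scan. In this convention, Eqs. (12a) and (16) confine $R_{13}$ to $[1.02,1.11]$ for $\delta_N=0$. The scan also lets $m_t$ and $m_H$ vary and does not restrict the neutral tower. Both can widen the interval, but we have not traced individual scan points.

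For $|\delta_N|\le0.017$, Eq. (21) gives $0.959\le R_{100}\le1.034$. This lies inside the sensitivity band $[0.958,1.044]$ that Ref. [2] derived from the 100 TeV projection of Ref. [15]. Even for a 3.4% determination of the self-coupling [16], the shift in the inclusive rate stays below two standard deviations. Within the region (10), only the neutral tower could produce a larger effect.

### Exotics

The coloured exotic states leave a larger imprint on single-Higgs physics. In the heavy-top limit the $gg\to h$ amplitude is proportional to $\kappa_g=\kappa_t+c_g$. Since $x(1-x)=\frac14\sin^2\theta_H$, Eq. (18) gives

$$\kappa_g+\kappa_b=2\cos\theta_H, \tag{22}$$

to all orders in $\theta_H$ and for all bulk and brane parameters. At $\theta_H=0.2$, either $\sigma(gg\to h)$ or $\Gamma(h\to b\bar b)$ must therefore lie about 4% or more below its SM value. Measurements of $\kappa_g$, $\kappa_b$ and $\kappa_t$ determine $x$, $\zeta_b$ and $\eta$, and hence fix the di-Higgs rate (20) up to the term in $\delta$.

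Equation (12b) also turns a coupling measurement into a target for direct searches. If $\kappa_f<\cos^2(\theta_H/2)$ for $f=b$ or $\tau$, then

$$m_{f^{(1)}}^2\le m_f^2+\frac{m_t^2}{\cos^2(\theta_H/2)-\kappa_f}. \tag{23}$$

A deficit of 0.01 requires an excitation below 1.73 TeV, however large $m_{\rm KK}$ is.

The neutral tower deserves a separate study. At the reference point of Sec. II B its smaller mass parameter is only $M_-\simeq4.5$ GeV. This does not affect Eq. (14), but we have not confronted the corresponding light states with data.

## IV. Summary and Conclusions

We have replaced the sampled range of di-Higgs rates in the $SO(11)$ model by an exact sum rule and analytic bounds. Most of the reduction of the trilinear coupling is the SM top loop. Once this is separated and the contact interactions are included, the gauge, quark, tau and dark towers change the rate by at most about 3% in the region (10), both at the LHC and at 100 TeV.

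The neutral tower adds a term bounded by Eq. (14). That bound depends on the tower's own parameters, and we have not shown that the observed Higgs mass alone forces it to be small. Unless this term is large, the inclusive di-Higgs rate will not test the model at the projected precision. The relations (22) and (23) offer more direct tests.

## Appendix: KK tower equations and bounds on their contributions

### 1. Basis functions

Let $r=z/k$ and $w=z^{2c}$. The pair $(\hat C_L,\hat S_R)$ is the UV-brane value of the solution of

$$\partial_rf=-p\,w\,g,\qquad \partial_rg=-p\,f/w,\qquad (f,g)|_{z=z_L}=(1,0). \tag{A1}$$

The pair $(\hat C_R,\hat S_L)$ is obtained by replacing $w$ with $1/w$. The Wronskian gives $\hat C_L\hat C_R=1+P$.

At $\lambda=ip/k$, the functions of Refs. [3,4] are $(C_L,S_R)=z_L^{c}(\hat C_L,i\hat S_R)$ and $(C_R,S_L)=z_L^{-c}(\hat C_R,-i\hat S_L)$. The gauge functions satisfy $SC'=\lambda P$ with $c=1$. These substitutions turn the tower equations into the first seven rows of Table I.

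We need three properties.

**(i) Spectral representation.** The functions $\hat C_L/(p\hat S_R)$ and $\hat C_R/(p\hat S_L)$ are brane-to-brane propagators of regular Sturm-Liouville problems. They have the form $\sum_jr_j/(s+\nu_j^2)$ with $r_j>0$, so they are Stieltjes functions. Their zero-mode terms are $1/(\ell_-s)$ and $1/(\ell_+s)$.

If $E\not\equiv0$ is a Stieltjes function, so is $1/(sE)$ [17]. Hence $\hat S_L/(p\hat C_R)$ and $\hat S_R/(p\hat C_L)$ are Stieltjes functions. So is

$$\frac{G_b}{p}=\frac1s\left[\mu_{\mathbf{11}}^2\frac{\hat C_R}{p\hat S_L}+\frac{\hat S_L}{p\hat C_R}\right]^{-1},$$

and likewise $G_\tau/p$. The zeros of these functions are real and interlace their poles.

**(ii) Growth.** Iterating Eq. (A1) gives

$$\hat S_L=\sum_{n\ge0}p^{2n+1}\int_{r_1<\dots<r_{2n+1}}\frac{w(r_1)w(r_3)\cdots w(r_{2n+1})}{w(r_2)\cdots w(r_{2n})},$$

and $\hat S_R$ is the same series with the reciprocal integrand. The Cauchy-Schwarz inequality yields

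$$P\ge\sinh^2(pL). \tag{A2}$$

**(iii) Sum of inverse squared masses.** The function $P$ is entire of order $1/2$ in $s$, so

$$P=\ell_+\ell_-\,s\prod_n(1+s/M_n^2).$$

The $M_n^2$ are the Dirichlet eigenvalues of the two operators $-\partial_r^2+c(c\pm1)/r^2$.

Define $\alpha=\ell_+^{-1}\int^rw$ and $\beta=\ell_-^{-1}\int^rw^{-1}$, which both increase from 0 to 1 across the interval. The $p^3$ terms of the two series give

$$\omega\equiv\sum_nM_n^{-2}=\ell_+\ell_-\int\left[\alpha(1-\alpha)\,d\beta+\beta(1-\beta)\,d\alpha\right].$$

The integrand equals

$$d\left[\alpha\beta-\tfrac1{12}(\alpha+\beta)^3+\tfrac14(\alpha+\beta)(\alpha-\beta)^2\right]-\tfrac12(\alpha-\beta)^2\,d(\alpha+\beta).$$

The first term integrates to $1/3$ and the second is non-positive. For any positive $w$, therefore,

$$\omega\le\ell_+\ell_-/3. \tag{A3}$$

### 2. Top, gauge and dark towers

For $0<X<1$,

$$\frac{X+P}{p\,\hat S_R\hat C_R}=X\frac{\hat C_L}{p\hat S_R}+(1-X)\frac{\hat S_L}{p\hat C_R} \tag{A4}$$

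is a Stieltjes function. The zeros $s=-m_n^2$ of $X+P$ are thus real and negative, and

$$F=\prod_{n\ge0}(1+s/m_n^2)^{-1},\qquad \sum_{n\ge0}m_n^{-2}=\ell_+\ell_-/X. \tag{A5}$$

Writing $m=m_0$, we obtain $F\le m^2/(s+m^2)$ and $I_3\le m^4/4$.

For the dark tower, Eq. (A2) also gives $F_D\le\cosh^{-2}(pL)$. Hence $L^4I_3^D\le\frac35\zeta(3)-\ln2+\frac1{20}<0.0781$. This proves Eq. (13d).

Now let $X\le0.07$, which covers the $t$, $W$ and $Z$ towers for $\theta_H\le0.3$. Set $u=-\ell_+\ell_-s$. For $0\le u\le3$, Eq. (A3) implies

$$u(1-u/3)\le-P\le u.$$

The left side is at least $X$ at $u=X(1+0.35X)$. The lightest root therefore satisfies

$$X\le\ell_+\ell_-m^2\le X(1+0.35X). \tag{A6}$$

For $c=1$ and $X=y/2$, the first inequality is Eq. (11).

Differentiating $X=\ell_+\ell_-m^2\prod_n(1-m^2/M_n^2)$ gives $d\ln X/d\ln m^2=1-\eta$, where

$$0\le\eta=\sum_n\frac{m^2}{M_n^2-m^2}\le\frac{\omega m^2}{1-\omega m^2}\le0.35X.$$

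Since $\kappa_f=(1-x)\,d\ln m_f^2/d\ln x$, this proves Eq. (12a).

Equations (A5) and (A6) give $\sum_{n\ge1}m^2/m_n^2\le0.35X$. Hence $F^3\ge(1+q)^{-3}e^{-aq}$, with $q=s/m^2$ and $a=1.05X$. It follows that

$$1\ge\frac{4I_3}{m^4}\ge1-2\int_0^\infty dq\,\frac{1-e^{-aq}}{(1+q)^2}=1-2a\,e^aE_1(a)\ge1-\gamma(X), \tag{A7}$$

where we used $e^aE_1(a)<\ln(1+1/a)$ [18]. This proves Eq. (13a). With $I_2\ge0$ and $1-\cos^3\theta_H\le6x$, it also proves the lower bound in Eq. (13b).

For $c=1$ one has $\hat S_R\propto\sinh(pL)$, so $P$ returns to zero at $s=-m_{\rm KK}^2$. The second root of $X+P$ therefore lies below $m_{\rm KK}$, and

$$F\le(1+s/m^2)^{-1}(1+s/m_{\rm KK}^2)^{-1}.$$

Use $F\le m^2/(s+m^2)$ for $s<m_{\rm KK}^2$, and $F\le m^2m_{\rm KK}^2/s^2$ above. Equations (A2) and (A6) ensure $m_{\rm KK}\ge2m$, so integration gives $I_2\le m^4\ln(m_{\rm KK}/m)$. This completes the proof of Eq. (13b).

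### 3. Bottom and tau towers

We treat the bottom tower. The tau tower follows by exchanging $L\leftrightarrow R$ and $\ell_+\leftrightarrow\ell_-$. By Eq. (A4) and property (i),

$$\mathcal H(s)\equiv\frac{x+W_b}{p\,\hat S_R\hat C_R}=\frac{x}{\ell_-s}+E_t(s)+E_G(s) \tag{A8}$$

is a Stieltjes function. Here $E_t$ is Eq. (A4) at $X=x$ without its zero-mode term, and $E_G=\mu_1^2G_b/p$.

Write $E_t+E_G=\sum_{j\ge1}r_j/(s+\nu_j^2)$. We may assume that $E_t$ and $E_G$ have no common pole, since the remaining cases follow by continuity. The zeros of $\mathcal H$ are then the physical masses, and $m_b<\nu_1<m_1<\nu_2$ with $m_1=m_{b^{(1)}}$.

By property (i),

$$\Phi(s)\equiv\frac{x}{\ell_-s\,\mathcal H}=\sum_{n\ge0}\frac{Z_nm_n^2}{s+m_n^2},\qquad Z_n\ge0,\qquad\sum_nZ_n=1. \tag{A9}$$

We define $\zeta_b=1-Z_0$. The form factor is $F_b=\Phi\,\ell_-p/(\hat S_R\hat C_R)$. The factor multiplying $\Phi$ is at most 1 for $s>0$. At $s=-m_b^2$ it is at least 1 and equals $1+O(\ell_+\ell_-m_b^2)$. The residue of $F_b$ there is $dm_b^2/d\ln x$, which gives the first relation in Eq. (12b).

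To bound $\zeta_b$, remove the lightest zero of $\mathcal H$:

$$K(s)\equiv\frac{s\,\mathcal H(s)}{s+m_b^2}=\sum_{j\ge1}\frac{r_j\nu_j^2}{(\nu_j^2-m_b^2)(s+\nu_j^2)},\qquad K(0)=\frac{x}{\ell_-m_b^2}.$$

Differentiating Eq. (A9) at $s=0$ gives

$$-\frac{K'(0)}{K(0)}=\sum_{n\ge1}Z_n\left(\frac1{m_b^2}-\frac1{m_n^2}\right)\ge\zeta_b\left(\frac1{m_b^2}-\frac1{m_1^2}\right). \tag{A10}$$

Split off the lowest pole, $K=\rho/(s+\nu_1^2)+K_>(s)$, and write $K(0)=(1+\xi)K_>(0)$. The condition $K(-m_1^2)=0$ implies

$$\rho=(m_1^2-\nu_1^2)K_>(-m_1^2)\ge(m_1^2-\nu_1^2)K_>(0),$$

that is, $\nu_1^{-2}\le(1+\xi)/m_1^2$. All other poles lie beyond $m_1^2$. Hence

$$-K'(0)\le\frac{\xi(1+\xi)+1}{m_1^2}\,K_>(0)\le\frac{K(0)^2}{m_1^2K_>(0)}. \tag{A11}$$

The lowest pole belongs to only one of $E_t$ and $E_G$. Thus $K_>(0)$ is at least the smaller of $E_t(-m_b^2)$ and $E_G(-m_b^2)$. For the first, Eqs. (A4) and (A6) give

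$$E_t(-m_b^2)\ge E_t(0)\ge(1-x)\ell_+\ge\frac{(1-x)\,x}{\ell_-m_t^2}.$$

For the second, the top equation reads $E_t(-m_t^2)=x/(\ell_-m_t^2)$, so

$$E_G(-m_b^2)=\frac{x}{\ell_-m_b^2}-E_t(-m_b^2)\ge\frac{x}{\ell_-}\left(\frac1{m_b^2}-\frac1{m_t^2}\right)\ge\frac{x}{\ell_-m_t^2}.$$

In either case $K(0)/K_>(0)\le m_t^2/[(1-x)m_b^2]$. Equations (A10) and (A11) now give $\zeta_b\le\epsilon_b$, which completes the proof of Eq. (12b).

Finally, $W_b\ge P$ implies $F_b\le F_t\le m_t^2/s$. Together with Eq. (A9), this gives

$$0\le F_b\le\frac{m_b^2}{s+m_b^2}+\min\left(\epsilon_b,\frac{m_t^2}{s}\right).$$

The third moments of the two terms are $m_b^4/4$ and $3\epsilon_bm_t^4/4$. Minkowski's inequality then yields Eq. (13c).

### 4. Neutral towers

In the seesaw tower, $W_\nu-P$ has positive real part, and its modulus is at least $m_B^2\ell_-p/[2k(|M|+p)]$. With the seesaw mass $m_\nu=2kx|M|/(m_B^2\ell_-)$ [4], it follows that

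$$|F_\nu|\le\min\left(\frac{m_\nu}{p},\frac{m_t^2}{s}\right)+\min\left(\frac{m_\nu}{|M|},\frac{m_t^2}{s}\right).$$

The third moments of the two terms are $\frac32m_\nu^2m_t^2$ and $\frac34m_t^4\,m_\nu/|M|$. This gives the bound on $\delta_\nu$ quoted in Sec. II B.

The seesaw equation of Refs. [2,4] neglects mixing with the neutral components of $\Psi'_{\mathbf{11}}$, and we do the same. The two six-dimensional chiralities of $\Psi'_{\mathbf{11}}$ obey the same bulk equations with left and right exchanged. Denote their mode functions, after this exchange, by $\phi_{L,R}$ and $\chi_{L,R}$.

Integrating the field equations across the brane term $-2\mu\,\overline{\Psi'}_{\mathbf{11}}\Psi'_{\mathbf{11}}$ [3] gives, for the vector components 4 and 11,

$$\phi_R^4=\mu\chi_L^4,\qquad \chi_R^4=\mu\phi_L^4,\qquad \phi_L^{11}=\mu\chi_R^{11},\qquad \chi_L^{11}=\mu\phi_R^{11}.$$

The combinations $\phi\pm\chi$ decouple. The IR boundary conditions select the solutions $(C_L,S_R)$ and $(S_L,C_R)$ for the two components, and the Wilson line rotates them by $\theta_H$. Using $C_LC_R-S_LS_R=1$, the determinant condition becomes

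$$(S_R\mp\mu C_L)(S_L\mp\mu C_R)+(1-\mu^2)\sin^2\theta_H=0. \tag{A12}$$

At Euclidean momentum the two signs give complex conjugate expressions. Together they form the last row of Table I.

We have ${\rm Re}\,W_N=\mu^2+(1+\mu^2)P\ge\mu^2$, so $|W_N+X_N|\ge(1-y)|W_N|$ for either sign of $1-\mu^2$. Property (i) gives $\hat C_L\ge\hat S_R/(\ell_-p)$ and $\hat C_R\ge\hat S_L/(\ell_+p)$. Property (iii) gives $P\ge\ell_+\ell_-s(1+\omega s)$. Therefore

$$|F_N|\le\frac{m_Y^2}{(1+\omega s)\sqrt{(s+M_+^2)(s+M_-^2)}}.$$

With $\bar M=\max M_\pm$, integration yields

$$|I_3^N|\le\frac{m_Y^6}{(M_++M_-)^2},\qquad |I_2^N|\le\frac{m_Y^4}{2}\int_0^\infty\frac{ds}{(s+\bar M^2)(1+\omega s)^2}\le\frac{m_Y^4}{2}\ln\left(1+\frac1{\omega\bar M^2}\right). \tag{A13}$$

The last step uses the substitution $\omega s=q/(1-q)\ge q$ with $0\le q<1$.

For $|c_2|\le3$, the two Dirichlet potentials of property (iii) are bounded above by $12/(r-1/k)^2$ and $6/(r-1/k)^2$. By the min-max principle, their eigenvalues are at most $j_{7/2,n}^2/L^2$ and $j_{5/2,n}^2/L^2$, where $j_{\nu,n}$ are the Bessel zeros. Rayleigh's sum $\sum_nj_{\nu,n}^{-2}=1/[4(\nu+1)]$ gives $\omega\ge8L^2/63$, so $1/\omega<0.8\,m_{\rm KK}^2$. Inserting Eq. (A13) into Eq. (7) proves Eq. (14).
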